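\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\IC{{\mathbb C}}
\def\IR{{\mathbb R}}
\def\ii{{\rm i}}
\def\tr{{\rm tr}\,}
\def\id{{\rm id}}
\def\Ad{{\rm Ad}}
\def\End{{\rm End}}
\def\SEP{{\rm SEP}}
\def\PSD{{\rm PSD}}
\def\BP{{\rm BP}}
\def\PPT{{\rm PPT}}
\def\cA{{\mathcal A}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fk{{\mathfrak k}}
\def\fl{{\mathfrak l}}
\def\fsl{{\mathfrak{sl}}}
\def\fsu{{\mathfrak{su}}}

\begin{document}

\title{Linear maps preserving PPT states and other\\ local unitary invariant sets of quantum states}
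\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $H_n$ for the real space of $n\times n$ Hermitian matrices. Let $K\subseteq H_{n_1}\otimes H_{n_2}$ be a closed convex cone that is invariant under local unitaries and lies between the separable and the block positive matrices. We prove that, unless $K$ is the positive semidefinite cone or its partial transpose, every linear map of $K$ onto itself has the form $X_1\otimes X_2\mapsto \varphi_1(X_1)\otimes\varphi_2(X_2)$, up to an exchange of the factors, where $\varphi_j(X)=A_jXA_j^*$ or $A_jX^tA_j^*$. This determines the symmetries of the states with positive partial transpose, the states of bounded Schmidt number, the Bell local states, and the cones of decomposable and $k$-positive maps. For any number of factors, every linear isomorphism between two such cones is a congruence preceded and followed by partial transpositions. We describe these isomorphisms and find the symmetries of the $k$-separable states, the $k$-producible states and the PPT mixtures.
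\end{abstract}

\noindent{\bf AMS subject classifications.} 15A86, 15A69, 15B48, 22E46, 81P40.

\section{Introduction and preliminaries}

Throughout, $M_n$ stands for the algebra of $n\times n$ complex matrices and $H_n$ for its Hermitian part. Fix integers $m\ge 2$ and $n_1,\dots,n_m\ge 2$, put $N=n_1\cdots n_m$, and identify $H_N$ with $H_{n_1}\otimes\cdots\otimes H_{n_m}$. The {\it states} of an $m$-partite quantum system are the matrices of trace one in the cone $\PSD\subseteq H_N$ of positive semidefinite matrices. A {\it pure product state} is a state $xx^*$ with $x=x_1\otimes\cdots\otimes x_m$. These states generate the convex cone $\SEP$ of {\it separable} matrices. Its dual cone with respect to $\langle X,Y\rangle=\tr XY$ is the cone $\BP$ of {\it block positive} matrices. For $T\subseteq\{1,\dots,m\}$, the {\it partial transposition} $\Gamma_T$ transposes the factors indexed by $T$. It preserves $\SEP$ and $\BP$.

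Much of entanglement theory is concerned with sets between $\SEP$ and $\BP$; see \cite{GT,HHHH}. For $m=2$, the best known is the cone
$$\PPT=\PSD\cap\Gamma_{\{2\}}(\PSD)$$
of matrices with positive partial transpose. Others come from the states of Schmidt number at most $k$, the $k$-extendible states, and the unsteerable or Bell local states \cite{WJD}. Through Choi matrices, the decomposable maps, the $k$-positive maps and all other nonzero mapping cones also lie in this range \cite{SSZ}.

It is natural to ask which linear maps carry such a set onto itself. For $\PSD$ they are the maps $X\mapsto AXA^*$ and $X\mapsto AX^tA^*$ with $A$ invertible \cite{Sc}. Alfsen and Shultz \cite{AS} found the affine symmetries of the bipartite separable states, and Friedland, Li, Poon and Sze \cite{FLPS} did so for any number of parties. These symmetries are {\it local}, by which we mean that
\begin{equation}\label{local}
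\phi(X_1\otimes\cdots\otimes X_m)=\varphi_1(X_{\pi(1)})\otimes\cdots\otimes\varphi_m(X_{\pi(m)}),
\end{equation}
where $\pi$ is a permutation with $n_{\pi(j)}=n_j$, and each $\varphi_j$ is of one of the two types
$$X\mapsto A_jXA_j^*\qquad\hbox{or}\qquad X\mapsto A_jX^tA_j^*$$
with $A_j$ invertible. Johnston \cite{Jo} treated the completely positive maps that preserve the pure states of Schmidt rank at most $k$. Gesmundo, Han and Lovitz \cite{GHL} determined the linear maps on $\IC^N$ that preserve many varieties of pure states, including the biseparable ones. All of these results rest on an explicit set of pure states. To our knowledge the question has remained open for sets that are not generated by pure states, and in particular for the PPT states whenever they differ from the separable ones.

Our aim is to answer the question for all the sets above at once. Call a closed convex cone $K\subseteq H_N$ {\it admissible} if
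$$\SEP\subseteq K\subseteq\BP\qquad\hbox{and}\qquad UKU^*=K$$
whenever $U$ is a tensor product of unitary matrices $U_j\in M_{n_j}$. If $K$ is admissible, then so are its dual $K^*$ and each $\Gamma_T(K)$. In Section 2 we show that $\PSD$ and its partial transpose are the only bipartite admissible cones with a symmetry that is not local (Theorem \ref{Tbi}). In Section 3 we show, for every $m$, that a linear map of one admissible cone onto another has the form
$$X\mapsto\Gamma_S\big(A\,\Gamma_T(X)A^*\big),$$
and we determine its structure (Theorems \ref{Tform} and \ref{Tblock}). The maps are not assumed to be positive or trace preserving.

The difficulty is that the extreme rays of most of these cones are not known, so there is no evident reason for a symmetry to send pure product states to pure states. What we use instead is that $\langle Q,\phi(P)\rangle\ge0$ for every symmetry $\phi$ and all pure product states $P,Q$.

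Several ingredients have appeared before. Solving a preserver problem through the overgroups of a known group is a standard method; see \cite{DL}, and \cite{GHL} for tensors. De la Torre, Masanes, Short and M\"uller \cite{TMSM} differentiated the above inequality at orthogonal product states in order to study connected groups of trace preserving maps on qubits. Lemma \ref{Lfirst} follows their idea, and its one-factor case is known \cite{Da}. The compact algebras in Lemma \ref{Lblocks} were found by Bremner, Dodd, Nielsen and Bacon \cite{BBN,BDNB} in their work on Hamiltonian simulation.

We end with some notation. The matrix units are $E_{jk}$, the standard basis vectors are $e_j$, and in each $M_{n_j}$ we put
$$E=E_{12},\qquad F=E_{11}-E_{22},\qquad C=E_{12}+E_{21},\qquad J=E_{12}-E_{21}.$$
The traceless matrices in $M_n$ form $\fsl_n$, and the skew-Hermitian ones among them form $\fsu_n$. We write $\Ad_A(X)=AXA^*$ and $\delta_A(X)=AX+XA^*$. Real linear maps on $H_N$ are extended to complex linear maps on $M_N$. Let $\cU=SU(n_1)\times\cdots\times SU(n_m)$ and $\rho(u)=u_1\otimes\cdots\otimes u_m$ for $u\in\cU$. For $S\subseteq\{1,\dots,m\}$, let $\cP_S$ be the real span of the tensors whose $j$th factor is traceless Hermitian for $j\in S$ and is $I$ for $j\notin S$. Then $H_N=\bigoplus_S\cP_S$, and the summands are absolutely irreducible, pairwise inequivalent representations of $\cU$.

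Besides basic representation theory of compact groups \cite[Chapters IV and V]{Kn}, we use the Cartan--Iwasawa--Malcev theorem \cite[Chapter XV]{Ho}: in a connected Lie group, every compact subgroup lies in a maximal compact subgroup, and the maximal compact subgroups are connected and mutually conjugate.

\section{Bipartite systems}

The lemmas of this section are stated for every $m$, since they are needed again in Section 3.

\subsection{Infinitesimal symmetries}

Let $K$ be admissible. The linear bijections of $H_N$ preserving $K$ form a closed group, with Lie algebra
$$\fg(K)=\{D: e^{tD}(K)=K\hbox{ for all }t\in\IR\}.$$
Let $\fg_\IC(K)\subseteq\End(M_N)$ be its complex span, and let $\fh(K)=\{A\in\fsl_N:\delta_A\in\fg(K)\}$, a real Lie algebra. We call $K$ {\it untwisted} if every element of $\fg(K)$ is of the form $\delta_A$ with $A\in M_N$. In that case
\begin{equation}\label{untw}
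\fg(K)=\IR\,\id\oplus\{\delta_A:A\in\fh(K)\},
\end{equation}
and $A\mapsto\delta_A$ is a Lie algebra isomorphism of $\fh(K)$ onto the second summand.

Denote left and right multiplication by $T_+(A)X=AX$ and $T_-(A)X=XA$, and put
$$\cA_j=\IC\,\id\oplus T_+(\fsl_{n_j})\oplus T_-(\fsl_{n_j}),\qquad \cA=\cA_1\otimes\cdots\otimes\cA_m\subseteq\End(M_N).$$
For a function $\varepsilon:S\to\{+,-\}$, read $T_{\varepsilon_j}(A)$ as the identity map when $j\notin S$. Let $\cA_\varepsilon$ be the span of the maps $\bigotimes_jT_{\varepsilon_j}(A_j)$ with $A_j\in\fsl_{n_j}$. Then $\cA$ is the direct sum of the spaces $\cA_\varepsilon$ over all $S$ and $\varepsilon$. Given complex numbers $c=(c_\varepsilon)$ indexed by $\{+,-\}^S$, write
$$c[A_1,\dots,A_m]=\sum_\varepsilon c_\varepsilon\bigotimes_{j=1}^mT_{\varepsilon_j}(A_j).$$

\begin{lemma}\label{Lfirst}
Let $K$ be admissible. Then $\fg_\IC(K)\subseteq\cA$. Moreover, there are subspaces $\cV_S\subseteq\IC^{\{+,-\}^S}$ such that $\fg_\IC(K)$ is spanned by the maps $c[A_1,\dots,A_m]$ with $S\subseteq\{1,\dots,m\}$, $c\in\cV_S$ and $A_j\in\fsl_{n_j}$.
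\end{lemma}

\begin{proof}
Fix $j$ and let $n=n_j$. Consider the complex space
$$\cN=\{d\in\End(M_n):y^*d(xx^*)y=0\hbox{ whenever }y^*x=0\}.$$
It contains $\cA_j$ but not the map $X\mapsto(\tr X)I$. It is stable under conjugation by $\Ad_B$ for invertible $B$, because $(B^*y)^*B^{-1}x=y^*x$. Hence it is stable under commutators with $\delta_A$ and $\delta_{\ii A}$, and so under commutators with all $T_+(A)$ and $T_-(A)$. For this action the quotient $\End(M_n)/\cA_j\cong\fsl_n\otimes\fsl_n$ is irreducible. Therefore $\cN=\cA_j$.

Let $D\in\fg(K)$, and let $P=\bigotimes_kP_k$ and $Q=\bigotimes_kQ_k$ be pure product states with $P_jQ_j=0$. The function $\langle Q,e^{tD}(P)\rangle$ is nonnegative on $\IR$ and vanishes at $t=0$. Thus $\langle Q,D(P)\rangle=0$. In other words, if we apply the functionals $d\mapsto\tr(Q_kd(P_k))$, $k\ne j$, to the corresponding tensor factors of $D$, we obtain an element of $\cN=\cA_j$. Such functionals span the dual of $\End(M_{n_k})$. Hence $D\in\cA_j\otimes\bigotimes_{k\ne j}\End(M_{n_k})$. As $j$ was arbitrary, $D\in\cA$.

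By local unitary invariance, $\fg_\IC(K)$ contains $T_+(A)-T_-(A)$ acting on the $j$th factor, for every $A\in\fsl_{n_j}$. We have
$$[T_+(A)-T_-(A),T_\pm(B)]=T_\pm([A,B]).$$
So $\fg_\IC(K)$ is a submodule of $\cA\cong\bigoplus_S\IC^{\{+,-\}^S}\otimes\bigotimes_{j\in S}\fsl_{n_j}$ under $\bigoplus_j\fsl_{n_j}$. The modules $\bigotimes_{j\in S}\fsl_{n_j}$ are irreducible and pairwise inequivalent, which gives the second assertion.
\end{proof}

A function $\varepsilon:S\to\{+,-\}$ with $S\ne\emptyset$ is a {\it pattern} of $K$ if $c_\varepsilon\ne0$ for some $c\in\cV_S$. Equivalently, some element of $\fg_\IC(K)$ has a nonzero component in $\cA_\varepsilon$.

\begin{lemma}\label{Lpat}
Let $K$ be admissible.
\begin{enumerate}
\item[\rm (a)] The patterns of $\Gamma_T(K)$ are those of $K$ with the signs reversed at the indices in $T$.
\item[\rm (b)] The cone $K$ is untwisted if and only if all its patterns are constant.
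\item[\rm (c)] If two patterns disagree at some common index, then they agree at an even number of common indices.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by the transposition exchanges $T_+(A)$ and $T_-(A^t)$. This proves (a).

The patterns of an untwisted cone are clearly constant. If all patterns are constant, then each $D\in\fg(K)$ has the form $D(X)=AX+XB$. Also $D(X)=D(X^*)^*=B^*X+XA^*$, and averaging gives $D=\delta_{(A+B^*)/2}$. This proves (b).

For (c), let $c\in\cV_S$ and $c'\in\cV_{S'}$. Since $FE=E=-EF$, the maps $T_a(F)$ and $T_b(E)$ anticommute when $a=b$. They commute when $a\ne b$. Thus
\begin{equation}\label{comm}
\big[\,c[F,\dots,F],\ c'[E,\dots,E]\,\big]=2\sum c_\varepsilon c'_{\varepsilon'}\bigotimes_{j=1}^mT_{\varepsilon_j}(F)T_{\varepsilon'_j}(E),
\end{equation}
where the sum is over the pairs $(\varepsilon,\varepsilon')$ that agree at an odd number of indices in $S\cap S'$. At such an index $j\in S\cap S'$, agreement produces the factor $T_+(E)$ or $-T_-(E)$. These are linearly independent elements of $\cA_j$. Disagreement produces $T_+(F)T_-(E)$ or $T_-(F)T_+(E)$, which are linearly independent modulo $\cA_j$. We can therefore choose bases of the spaces $\End(M_{n_j})$, extending bases of the $\cA_j$, so that the tensors in (\ref{comm}) are distinct members of the product basis. A tensor containing a disagreement lies outside $\cA$. Its coefficient must vanish, because the commutator belongs to $\fg_\IC(K)\subseteq\cA$.
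\end{proof}

The space $\fh(K)$ is a real $\cU$-submodule of $\fsl_N=\bigoplus_{S\ne\emptyset}\IC\otimes_\IR\cP_S$. Hence there are real subspaces $Z_S\subseteq\IC$ such that
\begin{equation}\label{hdec}
\fh(K)=\bigoplus_{S\ne\emptyset}\ii Z_S\otimes_\IR\cP_S,\qquad \IR\subseteq Z_{\{j\}}\quad\hbox{for all }j.
\end{equation}
If $K$ is untwisted, then $Z_S\ne0$ exactly when $S$ is the domain of a pattern.

\begin{lemma}\label{Lrule}
Let $Q\subseteq S\cap S'$ and $R=(S\triangle S')\cup Q$, where $\triangle$ is the symmetric difference. If $|Q|$ is odd, or if $n_k\ge3$ for some $k\in Q$, then $Z_SZ_{S'}\subseteq Z_R$.
\end{lemma}

\begin{proof}
Put $Q_0=Q$ if $|Q|$ is odd and $Q_0=Q\setminus\{k\}$ otherwise. Let $X\in\cP_S$ have the factor $F$ at every index of $S$. Let $Y\in\cP_{S'}$ have the factor $C$ on $Q_0$ and $F$ on $S'\setminus Q_0$. Since $FC=J=-CF$ and $|Q_0|$ is odd, $[X,Y]=2XY$. This skew-Hermitian matrix has the factors $J$ on $Q_0$, $F^2$ on $(S\cap S')\setminus Q_0$, and $F$ on $S\triangle S'$. Now $\tr F^2\ne0$, and $F^2$ is not scalar in dimension at least three. So $XY$ has a nonzero component in $\ii\cP_R$. For $z\in Z_S$ and $z'\in Z_{S'}$, the matrix $[\ii zX,\ii z'Y]=-2zz'XY$ lies in $\fh(K)$. By (\ref{hdec}), $zz'\in Z_R$.
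\end{proof}

\subsection{Isomorphisms of admissible cones}

We next pass from one-parameter groups to arbitrary isomorphisms. On $M_2$, let $\sigma$ be the map $X\mapsto(JXJ^*)^t=(\tr X)I-X$.

\begin{lemma}\label{Lcomm}
Let $\Lambda$ be a linear bijection of $H_N$ commuting with $\Ad_{\rho(u)}$ for all $u\in\cU$. If $\Lambda$ and $\Lambda^{-1}$ both map $\SEP$ into $\BP$, then $\Lambda=\lambda\,\tau_1\otimes\cdots\otimes\tau_m$, where $\lambda>0$ and, for each $j$, either $\tau_j=\id$, or $n_j=2$ and $\tau_j=\sigma$.
\end{lemma}

\begin{proof}
By Schur's lemma, $\Lambda$ is a nonzero real scalar $\lambda_S$ on each $\cP_S$. Since $\Lambda(I)\in\BP$, we have $\lambda_\emptyset>0$, and we may assume $\lambda_\emptyset=1$. Let $P=E_{11}\otimes\cdots\otimes E_{11}$. Its components in the spaces $\cP_S$ are diagonal, so $\Lambda(P)$ is diagonal. It is block positive of trace one, so its diagonal is a probability distribution on the multi-indices. The $j$th marginal of this distribution is
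$$\frac1{n_j}\big(1+(n_j-1)\lambda_{\{j\}},\ 1-\lambda_{\{j\}},\ \dots,\ 1-\lambda_{\{j\}}\big).$$
Thus $-1/(n_j-1)\le\lambda_{\{j\}}\le1$, and the same bounds hold for $1/\lambda_{\{j\}}$. Hence $\lambda_{\{j\}}=1$, or else $n_j=2$ and $\lambda_{\{j\}}=-1$.

Compose $\Lambda$ with $\sigma$ on the factors of the second kind. The hypotheses still hold, and now every $\lambda_{\{j\}}$ equals $1$. All marginals are then concentrated at the first index, so $\Lambda(P)=P$. By equivariance $\Lambda$ fixes every pure product state, and these span $H_N$.
\end{proof}

\begin{lemma}\label{Liso}
Let $K$ and $K'$ be admissible, with $K$ untwisted. If $\phi$ is linear and $\phi(K)=K'$, then $\phi=\Gamma_S\circ\Ad_A$ for some set $S$ and some invertible $A\in M_N$.
\end{lemma}

\begin{proof}
As $K'$ spans $H_N$, the map $\phi$ is bijective. Let $G$ be the identity component of the closed group $\{A\in SL_N(\IC):AKA^*=K\}$. Its Lie algebra is $\fh(K)$. Choose a maximal compact subgroup $L$ of $G$ containing $\rho(\cU)$. It is connected and preserves some inner product on $\IC^N$. Since $\rho$ is irreducible, this is a multiple of the standard one. So $L\subseteq SU(N)$, and $L$ preserves both $K$ and $K^*$.

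The maps $\phi^{-1}\Ad_{\rho(u)}\phi$ preserve $K$. The Lie algebra of $\cU$ equals its commutator algebra, and $\cU$ is simply connected. Hence (\ref{untw}) yields a Lie group homomorphism $\theta:\cU\to G$ with
\begin{equation}\label{inter}
\Ad_{\theta(u)}=\phi^{-1}\Ad_{\rho(u)}\phi\qquad\hbox{for all }u\in\cU.
\end{equation}
There is $B\in G$ with $B^{-1}\theta(\cU)B\subseteq L$. After replacing $\phi$ by $\phi\circ\Ad_B$, we may assume $\theta(\cU)\subseteq L$.

By (\ref{inter}), the Hermitian matrices commuting with $\theta(\cU)$ form a space of dimension one. Thus $\theta$ is irreducible, and so it is equivalent to a tensor product of irreducible representations of the groups $SU(n_j)$, say of dimensions $d_j$. Compare, on the two sides of (\ref{inter}), the subspaces fixed by all factors of $\cU$ except the $j$th. This gives $d_j^2=n_j^2$. An irreducible representation of $SU(n)$ of dimension $n$ is equivalent to the defining one or to its complex conjugate. Hence there are a unitary matrix $W$ and a set $S$ with
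$$W\theta(u)W^*=\rho(u^S),$$
where $u^S$ is obtained by conjugating the entries of $u_j$ for $j\in S$. Since $\Ad_{\rho(u^S)}=\Gamma_S\Ad_{\rho(u)}\Gamma_S$, the map
$$\Lambda=\phi\circ\Ad_{W^*}\circ\Gamma_S$$
commutes with every $\Ad_{\rho(u)}$. It sends the cone $K''=\Gamma_S(WKW^*)$ onto $K'$.

We claim that $\SEP\subseteq K''\subseteq\BP$. Suppose $h$ is Hermitian, $\ii h$ lies in the Lie algebra of $L$, and the largest eigenvalue of $h$ is simple. Some element of $L$ conjugates $h$ into the closed dominant chamber of a fixed maximal torus. There the largest eigenvalue is attained on the highest weight line of the irreducible $L$-module $\IC^N$. So the top eigenlines of all such matrices $h$ lie in one $L$-orbit.

Now let $x=x_1\otimes\cdots\otimes x_m$ with unit vectors $x_j$, and put
$$h_x=\sum_{j=1}^m I\otimes\cdots\otimes(x_jx_j^*-I/n_j)\otimes\cdots\otimes I.$$
Both $h_x$ and $W^*h_xW$ are matrices of the kind just considered, because $L$ contains $\rho(\cU)$ and $\theta(\cU)=W^*\rho(\cU)W$. Their top eigenvectors are $x$ and $W^*x$. Hence $W^*xx^*W=Vxx^*V^*$ for some $V\in L$. As $xx^*\in K\cap K^*$, we get $W^*xx^*W\in K\cap K^*$. Thus $WKW^*$ and its dual both contain $\SEP$, and the claim follows.

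Lemma \ref{Lcomm} now applies to $\Lambda$. It gives $\Lambda=\lambda\,\Gamma_{S'}\circ\Ad_Y$, where $Y$ has the factor $J$ on a set $S'$ of two-dimensional parties and $I$ elsewhere. The factors of $Y$ are real, so $\Ad_Y$ commutes with $\Gamma_S$. Therefore $\phi=\Gamma_{S\triangle S'}\circ\Ad_{\sqrt\lambda\,YW}$.
\end{proof}

For the rest of this section, $m=2$ and $\Gamma=\Gamma_{\{2\}}$.

\begin{theorem}\label{Tbi}
For an admissible cone $K\subseteq H_{n_1}\otimes H_{n_2}$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm (a)] Every linear map of $K$ onto an admissible cone is local.
\item[\rm (b)] Every linear map of $K$ onto itself is local.
\item[\rm (c)] $K$ is neither $\PSD$ nor $\Gamma(\PSD)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). A congruence that sends some product vector to an entangled vector preserves $\PSD$ and is not local. Its conjugate by $\Gamma$ does the same for $\Gamma(\PSD)$. So (b) implies (c).

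Assume (c), and let $\phi(K)=K'$ be admissible. By Lemma \ref{Lpat}(c), any two patterns of $K$ with domain $\{1,2\}$ are equal or opposite. By parts (a) and (b) of that lemma, $K$ or $\Gamma(K)$ is untwisted. Replacing $K$ by $\Gamma(K)$ and $\phi$ by $\phi\circ\Gamma$ if needed, we may assume that $K$ is untwisted.

We show that $Z=Z_{\{1,2\}}$ is zero. Suppose $0\ne z\in Z$. Lemma \ref{Lrule} gives $z^2\in Z_{\{1\}}$ and $Z_{\{1\}}Z\subseteq Z$. It also gives $z^2\in Z$ unless $n_1=n_2=2$. If $z^2$ is not real, then $Z_{\{1\}}=\IC$ and so $Z=\IC$. Otherwise $z$ is real or purely imaginary. Hence one of the following cases occurs.

\medskip\noindent
{\it Case 1.} $1\in Z$. Then $\fsu_N\subseteq\fh(K)$. So $K$ and $K^*$ are invariant under all unitary congruences, and both contain every pure state.

\medskip\noindent
{\it Case 2.} $n_1=n_2=2$ and $\ii\in Z$. Then $K$ is invariant under congruence by the Hermitian matrices $\exp(t\,C\otimes C)$, $t\in\IR$, and so is $K^*$. These matrices send $e_1\otimes e_1$ to
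$$(\cosh t)\,e_1\otimes e_1+(\sinh t)\,e_2\otimes e_2.$$
By the Schmidt decomposition, local unitary invariance and closedness, $K$ and $K^*$ again contain every pure state.

\medskip
In both cases $K=\PSD$, contrary to (c). Thus $Z=0$, and the complex span of $\fh(K)$ is
$$\fl=(\fsl_{n_1}\otimes I)\oplus(I\otimes\fsl_{n_2}).$$
By Lemma \ref{Liso}, $\phi=\Gamma_S\circ\Ad_A$. The cone $AKA^*=\Gamma_S(K')$ is admissible, so the complex span of $A\fh(K)A^{-1}$ contains $\fl$. Comparing dimensions, $A\fl A^{-1}=\fl$. Conjugation by $A$ therefore permutes the two simple ideals of $\fl$, and hence the associative algebras $M_{n_1}\otimes I$ and $I\otimes M_{n_2}$ that they generate. Every automorphism of $M_n$ is inner, and these two algebras generate $M_N$. It follows that $A$ equals $A_1\otimes A_2$ or, when $n_1=n_2$, the product of such a matrix with the exchange of the factors. So $\phi$ is local.
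\end{proof}

\subsection{PPT states and other examples}

The dual of $\PPT$ is the cone $\PSD+\Gamma(\PSD)$ of Choi matrices of decomposable maps.

\begin{corollary}\label{Cppt}
For a linear map $\phi$ on $H_{n_1}\otimes H_{n_2}$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm (a)] $\phi(\PPT)=\PPT$.
\item[\rm (b)] $\phi(\PPT^*)=\PPT^*$.
\item[\rm (c)] $\phi$ has the form {\rm (\ref{local})}.
\end{enumerate}
Moreover, no admissible cone other than $\PPT$ is linearly isomorphic to $\PPT$.
\end{corollary}

\begin{proof}
Both cones are admissible and are preserved by every local map. In particular they are preserved by $\Gamma$, so they differ from $\PSD$ and $\Gamma(\PSD)$. All assertions now follow from Theorem \ref{Tbi}.
\end{proof}

Let $K_k$ be the convex cone generated by the matrices $vv^*$ with $v$ of Schmidt rank at most $k$. Its states are those of Schmidt number at most $k$, and $K_k^*$ consists of the Choi matrices of $k$-positive maps \cite{SSZ}.

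\begin{corollary}\label{Csch}
Let $1<k<\min\{n_1,n_2\}$. For a linear map $\phi$ on $H_{n_1}\otimes H_{n_2}$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm (a)] $\phi(K_k)=K_k$.
\item[\rm (b)] $\phi(K_k^*)=K_k^*$.
\item[\rm (c)] $\phi$ has the form {\rm (\ref{local})} with $\varphi_1$ and $\varphi_2$ of the same type.
\end{enumerate}
\end{corollary}

\begin{proof}
The maps in (c) preserve both cones. Conversely, $K_k\subsetneq\PSD\subsetneq K_k^*$, so Theorem \ref{Tbi} shows that a map satisfying (a) or (b) is local. If $\varphi_1$ and $\varphi_2$ were of different types, then $\Gamma$ would preserve one of the two cones and, being self-adjoint, also the other. This is impossible, since $K_k$ contains an entangled pure state, whose partial transpose is not positive semidefinite.
\end{proof}

For sets of states, neither convexity nor closedness is needed.

\begin{corollary}\label{Cstates}
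Let $\cS$ be a set of bipartite states that contains the separable states and is invariant under local unitaries. Suppose some pure state lies outside the closure of $\cS$. If $\phi$ is linear and $\phi(\cS)=\cS$, then $\phi$ has the form {\rm (\ref{local})} with $A_1$ and $A_2$ unitary. If $\cS\not\subseteq\PPT$, then $\varphi_1$ and $\varphi_2$ are of the same type.
\end{corollary}

\begin{proof}
The set $\cS$ spans $H_N$, so $\phi$ is bijective and trace preserving. The convex cone $K$ generated by the closure of $\cS$ is admissible, and $\phi(K)=K$. Pure states are extreme points of the set of all states, so $K\subsetneq\PSD$. By Theorem \ref{Tbi}, $\phi$ is local. Since it preserves the trace, $A_1\otimes A_2$ is unitary, and the two factors can be scaled to be unitary. If $\varphi_1$ and $\varphi_2$ are of different types, then $\phi(X)\in\PSD$ is equivalent to $\Gamma(X)\in\PSD$, and so $\cS\subseteq\PPT$.
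\end{proof}

\begin{remark}
Corollary \ref{Cstates} applies to the $k$-extendible states for $k\ge2$, and to the unsteerable, the Bell local and the undistillable states. Indeed, each of these sets omits a neighbourhood of the pure state given by $(e_1\otimes e_1+e_2\otimes e_2)/\sqrt2$. There are Bell local states outside $\PPT$ in all dimensions, since there is one for two qubits and general measurements \cite{Ba}. So the symmetry group of the Bell local states is generated by the local unitary congruences, the full transposition and, if $n_1=n_2$, the exchange of the factors. The same conclusion holds for the undistillable states when $n_1,n_2\ge3$, by the recent construction of undistillable states outside $\PPT$ \cite{Fa}.
\end{remark}

\section{Multipartite systems}

We now let $m\ge2$ be arbitrary. The first task is to choose between the identity and the transposition on each factor in a way that suits all patterns simultaneously.

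\begin{lemma}\label{Luntw}
For every admissible cone $K$ there is a set $T$ such that $\Gamma_T(K)$ is untwisted.
\end{lemma}

\begin{proof}
{\it Step 1. Two patterns that disagree at one common index disagree at all common indices.}

Let $c\in\cV_S$ and $c'\in\cV_{S'}$ with $c_\varepsilon c'_{\varepsilon'}\ne0$. Suppose that $\varepsilon$ and $\varepsilon'$ disagree somewhere and that $\varepsilon_j=\varepsilon'_j=a$. By Lemma \ref{Lpat}(c), they agree at an odd number of common indices other than $j$. Let $\eta$ and $\eta'$ be obtained from $\varepsilon$ and $\varepsilon'$ by reversing the sign at $j$.

Form the commutator (\ref{comm}) with the $j$th argument $E$ of $c'$ replaced by $F$. The $j$th factors now always commute, so the sum runs over the pairs with an odd number of agreements outside $j$. Collect the terms whose factors outside $j$ are those belonging to $(\varepsilon,\varepsilon')$. These factors include a disagreement. As in the proof of Lemma \ref{Lpat}(c), the coefficient of their tensor product must vanish. This coefficient is a map on $M_{n_j}$, and we obtain
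$$c_\varepsilon c'_{\varepsilon'}T_a(F^2)+c_\eta c'_{\eta'}T_{-a}(F^2)+(c_\varepsilon c'_{\eta'}+c_\eta c'_{\varepsilon'})\,T_+(F)T_-(F)=0.$$
The first two terms lie in $\cA_j$, while $T_+(F)T_-(F)$ does not. Hence the first two terms cancel, and so $c_\eta\ne0$. Then $\eta$ and $\varepsilon'$ are patterns that disagree at $j$ and agree at an odd number of indices. This contradicts Lemma \ref{Lpat}(c).

\medskip
Regard each pattern as a subset of $\Omega=\{1,\dots,m\}\times\{+,-\}$. For $p,q\in\Omega$, write $p\sim q$ if some pattern contains both.

\medskip\noindent
{\it Step 2. The relation $\sim$ is an equivalence relation.}

It is symmetric, and it is reflexive by local unitary invariance. Suppose $p,q\in\varepsilon$ and $q,r\in\varepsilon'$, with $q=(j,a)$, and choose $c\in\cV_S$ and $c'\in\cV_{S'}$ as above. By Step 1, $\varepsilon$ and $\varepsilon'$ agree on $S\cap S'$. If the index of $p$ or of $r$ lies in $S\cap S'$, then one of the two patterns contains both $p$ and $r$. So assume that both indices lie in $S\triangle S'$.

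By Step 1 again, $c$ is supported on $\{\varepsilon,-\varepsilon\}$ and $c'$ on $\{\varepsilon',-\varepsilon'\}$. Take the commutator of $c[F,\dots,F]$ with $c'[F,\dots,E,\dots,F]$, where $E$ is in position $j$. Only the pairs $(\varepsilon,\varepsilon')$ and $(-\varepsilon,-\varepsilon')$ can contribute. Put $\xi=\varepsilon\cup\varepsilon'$. The first pair contributes a nonzero multiple of the tensor with factors
$$T_a(E)\ \hbox{ at }j,\qquad T_{\xi_k}(F^2)\ \hbox{ at }k\in(S\cap S')\setminus\{j\},\qquad T_{\xi_k}(F)\ \hbox{ at }k\in S\triangle S'.$$
Let $\zeta$ be the restriction of $\xi$ to $(S\triangle S')\cup\{j\}$. Since $\tr F^2\ne0$, this tensor has a nonzero component in $\cA_\zeta$. The term of the second pair has none, as its $j$th factor is a multiple of $T_{-a}(E)$. Thus $\zeta$ is a pattern containing $p$ and $r$.

\medskip\noindent
{\it Step 3. Choice of $T$.}

The space $\fg_\IC(K)$ is stable under replacing $D$ by $X\mapsto D(X^*)^*$, which exchanges $T_+(A)$ and $T_-(A^*)$. So the negative of a pattern is a pattern, and reversal of signs permutes the equivalence classes. No class contains both $(j,+)$ and $(j,-)$, because no pattern does. Hence the classes come in opposite pairs. Choose one class from each pair. Their union contains exactly one of $(j,+)$ and $(j,-)$ for each $j$. Let $T$ be the set of $j$ for which it contains $(j,-)$. Every pattern lies in a single class, so it becomes constant when the signs on $T$ are reversed. By Lemma \ref{Lpat}, $\Gamma_T(K)$ is untwisted.
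\end{proof}

\begin{theorem}\label{Tform}
Let $K$ and $K'$ be admissible cones in $H_{n_1}\otimes\cdots\otimes H_{n_m}$, and let $\phi$ be a linear map with $\phi(K)=K'$. Then there are sets $S,T\subseteq\{1,\dots,m\}$ and an invertible $A\in M_N$ such that
\begin{equation}\label{form}
\phi(X)=\Gamma_S\big(A\,\Gamma_T(X)A^*\big)\qquad\hbox{for all }X\in H_N.
\end{equation}
\end{theorem}

\begin{proof}
Choose $T$ by Lemma \ref{Luntw}, and apply Lemma \ref{Liso} to the map $\phi\circ\Gamma_T$ and the cone $\Gamma_T(K)$.
\end{proof}

To describe $A$, we group the parties. Suppose first that $K$ is untwisted, and call $S$ {\it active} if $Z_S\ne0$. If two active sets $S$ and $S'$ share an index $j$, then $(S\triangle S')\cup\{j\}$ is active by Lemma \ref{Lrule}. It follows that lying in a common active set is an equivalence relation on $\{1,\dots,m\}$. Its classes are the {\it blocks} of $K$. The active sets are the domains of the patterns, and these domains are unchanged by partial transpositions. So, by Lemma \ref{Luntw}, the same definition gives the blocks of any admissible cone.

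For a block $B$, put $N_B=\prod_{j\in B}n_j$. If $K$ is untwisted, then (\ref{hdec}) gives $\fh(K)=\bigoplus_B\fh_B$, where the ideal $\fh_B\subseteq\fsl_{N_B}$ acts only on the factors in $B$. We call the party $j$ a {\it qubit} if $n_j=2$.

\begin{lemma}\label{Lblocks}
Let $B$ be a block of an untwisted admissible cone, and let $b=|B|$. Then either $\fh_B$ is $\fsu_{N_B}$ or $\fsl_{N_B}$, or $B$ consists of qubits and $\fh_B$ is one of
$$\fk_B\quad(b\ge3),\qquad \fk_B+\ii\fk_B\quad(b\ge3),\qquad \fk_B+\sum_{\emptyset\ne S\subseteq B,\ |S|\ {\rm even}}\cP_S\quad(b\ge2),$$
where $\fk_B$ is the sum of the spaces $\ii\cP_S$ with $S\subseteq B$ and $|S|$ odd. In every case $\fh_B$ is a simple real Lie algebra.
\end{lemma}

\begin{proof}
This is clear for $b=1$, so let $b\ge2$. We use Lemma \ref{Lrule} repeatedly, and first prove the following claim.

\medskip\noindent
{\it Either $B$ is active, or $B$ consists of an even number of qubits and every set $B\setminus\{j\}$ is active.}

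\medskip
Let $S\subseteq B$ be an active set of largest size, and suppose $S\ne B$. If an active set $S'$ meets $S$ and is not contained in it, then
\begin{equation}\label{star}
S\cap S'\hbox{ consists of an even number of qubits, and }|S'\setminus S|=1.
\end{equation}
Indeed, if the first assertion failed, then $S\cup S'$ would be active. Given the first assertion, $(S\cup S')\setminus\{j\}$ is active for each $j\in S\cap S'$, which forces the second.

Fix $k\in B\setminus S$. Each $j\in S$ lies in an active set together with $k$. So $j$ is a qubit, and $S_j=(S\cup\{k\})\setminus\{j\}$ is another active set of largest size. Applying the same argument to $S_j$ shows that $k$ is a qubit. Suppose there is a second index $k'\in B\setminus S$. An active set containing $k$ and $k'$ is disjoint from $S$ by (\ref{star}). It then meets $S_j$ in exactly one index, which contradicts (\ref{star}) for $S_j$. Thus $B=S\cup\{k\}$. Finally $|S|\ge2$, and (\ref{star}) applied to $S$ and $S_j$ shows that $b-2$ is even. The claim is proved.

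By the claim, every subset $O\subseteq B$ of odd size lies in an active set $S$. Then $Z_SZ_S\subseteq Z_O$, so $O$ is active. Next, let $R,R'\subseteq B$ have even size and a common index $j$. The set $O=(R\triangle R')\cup\{j\}$ has odd size, and $R'=(R\triangle O)\cup\{j\}$. Hence
\begin{equation}\label{even}
Z_RZ_O\subseteq Z_{R'}.
\end{equation}
Two disjoint nonempty sets both meet a suitable two-element set. So the nonempty subsets of even size are either all active or all inactive. If some $j\in B$ is not a qubit, then $B$ is active and
\begin{equation}\label{big}
Z_BZ_B\subseteq Z_{\{j,k\}}\qquad\hbox{for all }k\in B\setminus\{j\},
\end{equation}
so they are all active. This is also so when $b=2$, by the definition of a block.

\medskip\noindent
{\it Case 1.} $Z_{\{j\}}=\IC$ for some $j\in B$. Then $Z_S=\IC$ for every active $S$ containing $j$, and so $Z_{\{k\}}=\IC$ for all $k\in B$. Hence $Z_S=\IC$ for all active $S\subseteq B$, and $\fh_B$ is $\fsl_{N_B}$ or $\fk_B+\ii\fk_B$.

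\medskip\noindent
{\it Case 2.} $Z_{\{j\}}=\IR$ for all $j\in B$. For active $S$ we have $Z_SZ_S\subseteq\IR$, so $Z_S$ is $\IR$ or $\ii\IR$. It follows that $Z_O=\IR$ for all $O$ of odd size. By (\ref{even}), the spaces $Z_R$ for nonempty $R$ of even size coincide. Their common value is $0$, $\IR$ or $\ii\IR$, and by (\ref{big}) it is $\IR$ unless $B$ consists of qubits. This gives the three remaining algebras.

\medskip
To identify the algebras for qubits, let $\Theta=J^{\otimes b}$. Then $\Theta X^t\Theta^{-1}=(-1)^{|S|}X$ for $X\in\cP_S$. So $\fk_B+\ii\fk_B$ is the Lie algebra of the bilinear form $x^t\Theta y$. It is orthogonal for even $b$ and symplectic for odd $b$, and $\fk_B$ is its compact form. Both are simple for $b\ge3$. The last algebra in the list consists of the traceless matrices commuting with $x\mapsto\Theta\bar x$. It is a real form of $\fsl_{N_B}$, and hence simple.
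\end{proof}

Together with Lemma \ref{Luntw}, the next theorem says that every isomorphism becomes local once each block is regarded as a single party.

\begin{theorem}\label{Tblock}
Let $K$ and $K'$ be untwisted admissible cones, and let $\phi$ be a linear map with $\phi(K)=K'$. Then there is a bijection $B\mapsto B'$ from the blocks of $K$ to those of $K'$, with $N_B=N_{B'}$, such that
$$\phi\Big(\bigotimes_BX_B\Big)=\bigotimes_B\varphi_B(X_B)\qquad\hbox{for all }X_B\in H_{N_B}.$$
Here $\varphi_B(X_B)$ occupies the factors in $B'$, and $\varphi_B(X)=A_BXA_B^*$ or $A_BX^tA_B^*$ with $A_B$ invertible.
\end{theorem}

\begin{proof}
Write $\phi=\Gamma_S\circ\Ad_A$ by Lemma \ref{Liso}. The cone $K''=\Gamma_S(K')=AKA^*$ is admissible and untwisted, and it has the same blocks as $K'$. Both $K'$ and $K''$ have only constant patterns. By Lemma \ref{Lpat}(a), $S$ is a union of blocks of $K'$.

Conjugation by $A$ maps $\fh(K)$ onto $\fh(K'')$. By Lemma \ref{Lblocks}, the simple ideals of these algebras correspond to the blocks, so we obtain a bijection $B\mapsto B'$. The ideal $\fh_B$ contains $\fsu_{n_j}$ for each $j\in B$. It therefore generates the complex associative algebra $M_{N_B}\otimes I$, and conjugation by $A$ maps this algebra onto $M_{N_{B'}}\otimes I$. Thus $N_B=N_{B'}$, and this isomorphism is conjugation by an invertible matrix $A_B$. These algebras together generate $M_N$. So, up to a scalar, $A$ is $\bigotimes_BA_B$ followed by the rearrangement of the blocks. The result follows.
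\end{proof}

We apply this to the usual notions of partial separability. For a partition $\alpha$ of $\{1,\dots,m\}$, let $Y_\alpha\subseteq\IC^N$ be the set of vectors that factor as a tensor product over the parts of $\alpha$.

\begin{theorem}\label{Tpart}
Let $\Pi$ be a family of partitions, none of which refines another, such that any two indices lie in different parts of some $\alpha\in\Pi$. Let $K\subseteq\PSD$ be an admissible cone with
$$\{v\in\IC^N:vv^*\in K\}=\bigcup_{\alpha\in\Pi}Y_\alpha.$$
Then every linear map of $K$ onto an admissible cone is local.
\end{theorem}

\begin{proof}
By Lemma \ref{Luntw} and Theorem \ref{Tblock}, it suffices to show that all blocks of $K$ are singletons. Choose $T$ so that $\Gamma_T(K)$ is untwisted. Let $S$ be an active set of this cone with $|S|\ge2$, and let $0\ne z\in Z_S$. Let $C_S\in\cP_S$ have the factor $C$ at every index of $S$, and put $e=e_1\otimes\cdots\otimes e_1$. For small $t>0$, both coefficients of
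$$v_t=\exp(\ii tzC_S)\,e=\cos(tz)\,e+\ii\sin(tz)\,C_Se$$
are nonzero. Moreover $\Gamma_T(v_tv_t^*)\in K\subseteq\PSD$. If $S$ met both $T$ and its complement, this matrix would have a $2\times2$ principal submatrix with zero diagonal and nonzero off-diagonal entries. Hence $T$ is a union of blocks. By Lemma \ref{Lpat}, $K$ itself is untwisted, and we may take $T=\emptyset$.

Each $Y_\alpha$ is an irreducible algebraic variety, and $Y_\alpha\subseteq Y_\beta$ only if $\alpha$ refines $\beta$. So the $Y_\alpha$ with $\alpha\in\Pi$ are the irreducible components of their union. The connected group $\{\exp(\ii tzC_S):t\in\IR\}$ preserves the union, and hence each component. Choose $\alpha\in\Pi$ separating two indices of $S$. Then $e\in Y_\alpha$ but $v_t\notin Y_\alpha$. This contradiction shows that no such $S$ exists.
\end{proof}

A state is {\it $k$-separable} if it is a mixture of pure states that factor over partitions with $k$ parts. It is {\it $k$-producible} if the partitions can be taken to have parts of size at most $k$ \cite{GT}. The {\it PPT mixtures} \cite{JMG} are the states in the sum of the cones $\PSD\cap\Gamma_T(\PSD)$ over all nonempty proper subsets $T$.

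\begin{corollary}\label{Cmulti}
Let $m\ge3$, and let $\phi$ be a linear map on $H_N$.
\begin{enumerate}
\item[\rm (a)] The map $\phi$ sends $\bigcap_T\Gamma_T(\PSD)$ onto itself if and only if it has the form {\rm (\ref{local})}. Here $T$ runs over all subsets of $\{1,\dots,m\}$.
\item[\rm (b)] Let $K$ be the cone generated by the $k$-separable states or by the $k$-producible states, where $2\le k\le m-1$, or by the PPT mixtures. Then $\phi(K)=K$ if and only if $\phi$ has the form {\rm (\ref{local})} with all $\varphi_j$ of the same type.
\end{enumerate}
\end{corollary}

\begin{proof}
The cones are admissible, and the maps listed preserve them. For the converse we use Theorem \ref{Tpart}. Recall that $\Gamma_T(vv^*)\in\PSD$ only if $v$ factors over $T$ and its complement. In (a), let $\Pi$ consist of the partition into singletons. For the $k$-separable states take all partitions with $k$ parts, and for the PPT mixtures all partitions with two parts. For the $k$-producible states take the coarsest partitions with parts of size at most $k$. These separate any two indices, since some $k$-element set contains one and not the other. In each case the pure states in the cone are as required, because pure states span extreme rays of $\PSD$. Hence $\phi$ is local.

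If in (b) the $\varphi_j$ were not all of the same type, then $\Gamma_T(K)=K$ for some nonempty proper subset $T$. Take $j\in T$ and $j'\notin T$. The cone $K$ contains the tensor product of an entangled pure state on $\{j,j'\}$ with a pure product state on the other parties. Its image under $\Gamma_T$ is not positive semidefinite, a contradiction.
\end{proof}

\begin{remark}
Suppose $n_1=\cdots=n_m$ and $K$ is admissible and invariant under all permutations of the parties. Then either all blocks are singletons, and all symmetries are local, or there is only one block. In the second case $K$ is a partial transpose of $\PSD$, except possibly for an even number $m\ge4$ of qubits. For $m=2$ this was shown in the proof of Theorem \ref{Tbi}. In the other cases, take $K$ untwisted. By Lemma \ref{Lblocks}, $K$ and $K^*$ are invariant under $SU(N)$ or under the compact symplectic group, and both groups are transitive on unit vectors.

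The exception does occur. For an even number $m\ge4$ of qubits, let $K$ be generated by the matrices $vv^*$ with $v^tJ^{\otimes m}v=0$, that is, by the pure states of zero concurrence \cite{BB}. This admissible cone is smaller than $\PSD$, and it is invariant under the whole complex orthogonal group of the form $x^tJ^{\otimes m}y$.
\end{remark}

\begin{remark}
Theorem \ref{Tform} fails if local unitary invariance is dropped. Consider $m$ qubits with $m$ large, and write $H_N=\IR I\oplus V\oplus W$, where $V$ and $W$ are the sums of the $\cP_S$ with $1\le|S|\le0.7m$ and $|S|>0.7m$, respectively. Then $\dim V=o(4^m)$. A pure product state has a component of squared Frobenius norm $2^{-m}$ in each $\cP_S$. By Hoeffding's inequality, its component in $W$ has norm at most $\eta=e^{-0.04m}$.

Let $g_0$ be an orthogonal involution that fixes $I$, exchanges $V$ with a subspace $V'$ of $W$, and has trace $0$ or $1$ on the orthogonal complement of $V'$ in $W$. Put $g=Og_0O^{-1}$, where $O$ is Haar distributed in $SO(W)$ and acts as the identity on $W^\perp$. For pure product states $P$ and $Q$, the function $O\mapsto\langle Q,g(P)\rangle$ has mean $2^{-m}+O(4^{-m})$ and is $2\eta$-Lipschitz in the Frobenius norm.

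An $\ell$-Lipschitz function on $SO(d)$, $d\ge3$, deviates from its mean by more than $t$ with probability at most $2\exp(-cdt^2/\ell^2)$, where $c>0$ is absolute \cite[Theorem 5.17]{Me}. For $t=2^{-m}/4$, our function thus has such a deviation with probability at most $2\exp(-c'e^{0.08m})$. The pure product states have a $2^{-m}/8$-net of size $\exp(O(m^2))$. A union bound therefore gives an $O$ for which $\langle Q,g(P)\rangle>0$ for all pure product states $P$ and $Q$.

The closed cone $\SEP+g(\SEP)$ then lies between $\SEP$ and $\BP$, and it is preserved by $g$. However, $g$ is not of the form (\ref{form}). A map of that form sends $P$ to a matrix $\Gamma_S(vv^*)$, and this is orthogonal to some pure product state.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} E. Alfsen and F. Shultz, Unique decompositions, faces, and automorphisms of separable states, J. Math. Phys. 51 (2010), 052201.

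\bibitem{Ba} J. Barrett, Nonsequential positive-operator-valued measurements on entangled mixed states do not always violate a Bell inequality, Phys. Rev. A 65 (2002), 042302.

\bibitem{BBN} M. J. Bremner, D. Bacon and M. A. Nielsen, Simulating Hamiltonian dynamics using many-qudit Hamiltonians and local unitary control, Phys. Rev. A 71 (2005), 052312.

\bibitem{BDNB} M. J. Bremner, J. L. Dodd, M. A. Nielsen and D. Bacon, Fungible dynamics: There are only two types of entangling multiple-qubit interactions, Phys. Rev. A 69 (2004), 012313.

\bibitem{BB} S. S. Bullock and G. K. Brennen, Canonical decompositions of $n$-qubit quantum computations and concurrence, J. Math. Phys. 45 (2004), 2447--2467.

\bibitem{Da} T. Damm, Positive groups on $H^n$ are completely positive, Linear Algebra Appl. 393 (2004), 127--137.

\bibitem{TMSM} G. de la Torre, Ll. Masanes, A. J. Short and M. P. M\"uller, Deriving quantum theory from its local structure and reversibility, Phys. Rev. Lett. 109 (2012), 090403.

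\bibitem{DL} D. \v Z. Djokovi\'c and C.-K. Li, Overgroups of some classical linear groups with applications to linear preserver problems, Linear Algebra Appl. 197/198 (1994), 31--61.

\bibitem{Fa} I. Faisal, Bound entanglement with negative partial transpose exists in every local dimension at least three, arXiv:2611.34921.

\bibitem{FLPS} S. Friedland, C.-K. Li, Y.-T. Poon and N.-S. Sze, The automorphism group of separable states in quantum information theory, J. Math. Phys. 52 (2011), 042203.

\bibitem{GHL} F. Gesmundo, Y. I. Han and B. Lovitz, Linear preservers of secant varieties and other varieties of tensors, arXiv:2407.16767.

\bibitem{GT} O. G\"uhne and G. T\'oth, Entanglement detection, Phys. Rep. 474 (2009), 1--75.

\bibitem{Ho} G. Hochschild, The Structure of Lie Groups, Holden-Day, San Francisco, 1965.

\bibitem{HHHH} R. Horodecki, P. Horodecki, M. Horodecki and K. Horodecki, Quantum entanglement, Rev. Mod. Phys. 81 (2009), 865--942.

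\bibitem{Jo} N. Johnston, Characterizing operations preserving separability measures via linear preserver problems, Linear Multilinear Algebra 59 (2011), 1171--1187.

\bibitem{JMG} B. Jungnitsch, T. Moroder and O. G\"uhne, Taming multiparticle entanglement, Phys. Rev. Lett. 106 (2011), 190502.

\bibitem{Kn} A. W. Knapp, Lie Groups Beyond an Introduction, 2nd ed., Birkh\"auser, Boston, 2002.

\bibitem{Me} E. S. Meckes, The Random Matrix Theory of the Classical Compact Groups, Cambridge University Press, Cambridge, 2019.

\bibitem{Sc} H. Schneider, Positive operators and an inertia theorem, Numer. Math. 7 (1965), 11--17.

\bibitem{SSZ} \L. Skowronek, E. St{\o}rmer and K. \.Zyczkowski, Cones of positive maps and their duality relations, J. Math. Phys. 50 (2009), 062106.

\bibitem{WJD} H. M. Wiseman, S. J. Jones and A. C. Doherty, Steering, entanglement, nonlocality, and the Einstein--Podolsky--Rosen paradox, Phys. Rev. Lett. 98 (2007), 140402.

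\end{thebibliography}

\end{document}
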